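\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ss{\mathsf{s}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Optimal bounds on Dedekind sums]
{Optimal bounds on Dedekind sums over small subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borda, Munsch and Shparlinski proved the bound $|\ss(\lambda,p)|\le 1.12\,p^{1-1/\varphi(d)}$ for the Dedekind sum at an element $\lambda$ of order $d\ge3$ modulo a prime $p$, and conjectured that the best constant is $1/12$. We determine all cases in which the constant $1/12$ fails. It follows that the conjecture holds asymptotically, uniformly in $d$, while the best absolute constant is $0.08903\ldots$, attained only at $p=127$. In the underlying bound on sums of partial quotients we replace $13.44$ by $2$ and, for $\varphi(d)\ge4$, by the optimal value $17/31^{3/4}$. These results extend to composite moduli. We also show that, up to symmetry, the $k$-th largest Dedekind sum at an element $\lambda\ne\pm1$ of the subgroup of order $d$ is $O(p^{1-k/\varphi(d)})$ for $k\le\varphi(d)^2/(8d)$, and we obtain a bound for the sum over a small subgroup which has the same order as the bound for one element.
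\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dedekind sums and multiplicative orders}
For coprime integers $\lambda$ and $b\ge2$, the \emph{Dedekind sum} is
\[
\ss(\lambda,b)=\sum_{c=1}^{b-1}\left(\frac cb-\frac12\right)\left(\left\{\frac{\lambda c}{b}\right\}-\frac12\right).
\]
If $\{\lambda/b\}=[0;a_1,\ldots,a_\ell]$ is the continued fraction expansion, we put
\[
\Sigma(\lambda,b)=a_1+\cdots+a_\ell .
\]
A formula of Barkan~\cite{Bar} and Hickerson~\cite{Hick} implies that
\begin{equation}\label{eq:BH}
12|\ss(\lambda,b)|\le\Sigma(\lambda,b),
\end{equation}
see~\cite[Lemma~3.2]{BMS}. Both sides are trivially at most $b$.

More can be said when $b=p$ is prime and $\lambda$ has small order $d\ge3$ in $\F_p^*$. This case matters because of an identity of Louboutin~\cite{Lou1,Lou2}. If $\cG\subseteq\F_p^*$ is a subgroup of odd order, and $M_2^-(p,\cG)$ is the mean of $|L(1,\chi)|^2$ over the odd characters modulo $p$ which are trivial on $\cG$, then
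\begin{equation}\label{eq:M2}
M_2^-(p,\cG)=\frac{2\pi^2}{p}\sum_{\lambda\in\cG}\ss(\lambda,p).
\end{equation}

For odd $d$, Louboutin and Munsch~\cite[Theorem~3.1]{LoMu2} obtained the estimate $\ss(\lambda,p)\ll p^{1-1/\varphi(d)}(\log p)^2$. Borda, Munsch and Shparlinski~\cite[Theorem~2.1 and Corollary~2.2]{BMS} removed the logarithms by proving
\begin{equation}\label{eq:BMS}
\Sigma(\lambda,p)\le13.44\,p^{1-1/\varphi(d)},\qquad
|\ss(\lambda,p)|\le1.12\,p^{1-1/\varphi(d)} .
\end{equation}
As far as we know, these are the strongest pointwise bounds available. In~\cite[Section~5]{BMS} the best constant in the first inequality is placed between $1$ and $13.44$, and the best constant in the second is conjectured to be $1/12$.

\subsection{Summary of results and methods}
Theorem~\ref{thm:D} settles this conjecture by listing every exception to the constant $1/12$. Corollary~\ref{cor:D} then gives both the true constant and the asymptotic form of the conjecture. Theorem~\ref{thm:CF} gives optimal constants for $\Sigma(\lambda,b)$, and Theorem~\ref{thm:corr} carries them over to correlations. Theorems~\ref{thm:kth} and~\ref{thm:sum} strengthen~\eqref{eq:BMS} in order of magnitude: all but a few elements of a subgroup satisfy a bound with a better exponent, and summing over a small subgroup costs only a constant factor.

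Our proofs are organised around the \emph{Zaremba index}
\[
\rho(\lambda,b)=\min\{|hm|:~h,m\in\Z\setminus\{0\},\ m\equiv\lambda h\bmod b\}.
\]
Instead of estimating the partial quotients one by one, we bound their sum directly in terms of $\rho(\lambda,b)$. To bound $\rho(\lambda,b)$ from below we use the divisibility of a cyclotomic form by $b$, an idea taken from~\cite[Lemma~4.6]{LoMu1} and~\cite[Lemma~3.3]{BMS}, together with an inequality of Hering. For the results on subgroups we show that the elements of small index are, up to sign, powers of one rational number. The use of product sets of fractions here goes back to~\cite{BKS,MuSh}, and the pigeonhole argument for multiplicatively independent rationals is classical, see, for example,~\cite{ErMu}.

\subsection{Notation and conventions}
The constants implied by $O$, $\ll$ and $\gg$ are absolute. We write $\varphi$ and $\mu$ for the Euler and M\"obius functions, $\omega(e)$ and $\rad(e)$ for the number and the product of the distinct primes dividing $e$, and $\Phi_e$ for the $e$-th cyclotomic polynomial. In $\pm a^{\pm1}$ the two signs are independent. Each of $|\ss(\lambda,b)|$, $\Sigma(\lambda,b)$ and $\rho(\lambda,b)$ is unchanged when $\lambda$ is replaced by $\pm\lambda^{\pm1}$ modulo $b$.

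We call $\lambda$ a \emph{primitive $d$-th root of unity modulo $b\ge2$} if
\[
\gcd(b,d)=1\qquad\text{and}\qquad\Phi_d(\lambda)\equiv0\pmod b.
\]
Then $\lambda$ has order $d$ modulo each prime factor of $b$, so all these primes are $1$ modulo $d$. For prime $b$ the definition just says that $\lambda$ has order~$d$. Finally, for $b\ge3$ we put
\[
\eta(b)=\exp\left(\frac{(\log2)^2}{\log(b/2)}\right)=1+O\left(\frac1{\log b}\right).
\]

\section{Bounds on Dedekind sums}

\subsection{Pointwise bounds}
We begin with partial quotients. Note that $\varphi(d)\ge4$ for all $d\ge3$ other than $3$, $4$ and $6$.

\begin{thm}\label{thm:CF}
Let $d\ge3$ and let $\lambda$ be a primitive $d$-th root of unity modulo $b$. Then
\begin{equation}\label{eq:CF1}
\Sigma(\lambda,b)<2\,b^{1-1/\varphi(d)}.
\end{equation}
If $\varphi(d)\ge4$, then also
\begin{align}
\Sigma(\lambda,b)&\le\frac{17}{31^{3/4}}\,b^{1-1/\varphi(d)}=1.2939\ldots\, b^{1-1/\varphi(d)},\label{eq:CF2}\\
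\Sigma(\lambda,b)&\le\left(\eta(b)+b^{-1/2}\right)b^{1-1/\varphi(d)}.\label{eq:CF3}
\end{align}
Equality holds in~\eqref{eq:CF2} exactly when $b=31$ and $\lambda\equiv\pm2^{\pm1}\pmod{31}$.
\end{thm}

To state the result on Dedekind sums, let $\cE$ be the set of pairs of integers $(e,a)$ such that
\[
e\ge5,\qquad a\ge2,\qquad\omega(e)\text{ is odd},\qquad e\text{ is not a power of }2,
\]
with the six pairs $(5,2)$ and $(9,a)$, $2\le a\le6$, removed.

\begin{thm}\label{thm:D}
Let $d\ge3$ and let $\lambda$ be a primitive $d$-th root of unity modulo $b$. Then
\[
|\ss(\lambda,b)|<\frac1{12}\,b^{1-1/\varphi(d)},
\]
unless there is $(e,a)\in\cE$ with
\begin{equation}\label{eq:special}
\varphi(e)=\varphi(d),\qquad b=\Phi_e(a),\qquad\lambda\equiv\pm a^{\pm1}\pmod b.
\end{equation}
If there is such a pair, then
\[
|\ss(\lambda,b)|=\frac{(b-1)(b-a^2-1)}{12ab}>\frac1{12}\,b^{1-1/\varphi(d)}.
\]
\end{thm}

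For example, the constant $1/12$ fails for $\lambda=2$ and every Mersenne prime $p\ge127$. However, it never fails by much.

\begin{cor}\label{cor:D}
Let $d\ge3$ and let $\lambda$ be a primitive $d$-th root of unity modulo $b$. Then
\begin{equation}\label{eq:D1}
|\ss(\lambda,b)|\le\frac{\eta(b)}{12}\,b^{1-1/\varphi(d)}.
\end{equation}
If $b\ne2047=23\cdot89$, and in particular if $b$ is prime, then
\begin{equation}\label{eq:D2}
|\ss(\lambda,b)|\le c_0\,b^{1-1/\varphi(d)},\qquad
c_0=\frac{1281}{254\cdot127^{5/6}}=0.08903\ldots,
\end{equation}
with equality exactly when $b=127$ and $\lambda\equiv\pm2^{\pm1}\pmod{127}$.
\end{cor}

The value $c_0$ was observed as the largest ratio in the computer search of Louboutin and Munsch~\cite[Section~7]{LoMu2}. Corollary~\ref{cor:D} shows that no prime exceeds it.

\begin{rem}\label{rem:sharp}
The constant $2$ in~\eqref{eq:CF1} is optimal: take $d=4$ and $a/(a^2+1)=[0;a,a]$ with $a$ even. For each fixed $d$ with $\varphi(d)\ge4$, the leading constants $1$ and $1/12$ in~\eqref{eq:CF3} and~\eqref{eq:D1} are optimal too: take $\lambda=a$ and $b=\Phi_d(a)$, with $d\mid a$ and $a\to\infty$, and use~\eqref{eq:exact} below. For $\lambda=2$ and $b=2^d-1$ with $d$ prime, the same formula shows that the two sides of~\eqref{eq:D1} have ratio $1+O(1/b)$.
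\end{rem}

\subsection{Bounds over a whole subgroup}
Put $w=2$ if $d$ is odd and $w=4$ if $d$ is even. A subgroup of $\F_p^*$ of order $d$ contains at most $w$ of the elements $\pm\lambda^{\pm1}$.

\begin{thm}\label{thm:kth}
Let $p$ be a prime, let $\cG\subseteq\F_p^*$ be a subgroup of order $d$, and let $k$ be an integer with $1\le k\le\varphi(d)^2/(8d)$. Then all but at most $w(k-1)$ elements $\lambda\in\cG\setminus\{\pm1\}$ satisfy
\[
12|\ss(\lambda,p)|\le\Sigma(\lambda,p)<1.2\,p^{1-k/\varphi(d)}.
\]
\end{thm}

Summing a pointwise bound over $\cG$ loses a factor $d$. The next result removes this loss.

\begin{thm}\label{thm:sum}
Let $p\to\infty$ through primes, and let $\cG\subseteq\F_p^*$ be a subgroup of order $d=o((\log p)^2)$ with $\varphi(d)\ge4$. Then
\[
\sum_{\lambda\in\cG\setminus\{\pm1\}}\Sigma(\lambda,p)\le
\frac{(w+o(1))\,p}{\max\{2,p^{1/\varphi(d)}\}-1}\ll p^{1-1/\varphi(d)}.
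\]
\end{thm}

The term $\lambda=1$ contributes $\pi^2/6+O(1/p)$ to~\eqref{eq:M2}, so~\eqref{eq:BH} gives the following consequence.

\begin{cor}\label{cor:M2}
Under the assumptions of Theorem~\ref{thm:sum}, if $d$ is odd, then
\[
\left|M_2^-(p,\cG)-\frac{\pi^2}{6}\right|\le\frac{\pi^2/3+o(1)}{\max\{2,p^{1/\varphi(d)}\}-1}\ll p^{-1/\varphi(d)}.
\]
\end{cor}

For the second moment, this sharpens the result of Munsch and Shparlinski~\cite[Theorem~2.1]{MuSh}, whose error term is $O(p^{-\kappa/\varphi(d)}+p^{-1/4+o(1)})$ for any fixed $\kappa<1$.

\begin{rem}\label{rem:sharp2}
Suppose that $p=\Phi_d(a)$ with $a\ge2$. For each $1\le j<\varphi(d)/2$, the $w$ elements $\lambda=\pm a^{\pm j}$ of $\cG$ have $\Sigma(\lambda,p)\ge\lfloor p/a^j\rfloor$. Hence such primes attain the exponent in Theorem~\ref{thm:kth} and the main term in Theorem~\ref{thm:sum}.
\end{rem}

\subsection{Correlation bounds}
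The constants of Theorem~\ref{thm:CF} are not affected by a twist.

\begin{thm}\label{thm:corr}
Let $d\ge3$, let $\lambda$ be a primitive $d$-th root of unity modulo $b$, and let $\gcd(t,b)=1$. Then
\[
144\,|\ss(t,b)\ss(\lambda t,b)|\le\Sigma(t,b)\Sigma(\lambda t,b)<2\,b^{2-1/\varphi(d)}.
\]
If $\varphi(d)\ge4$, then~\eqref{eq:CF2} and~\eqref{eq:CF3} hold with $\Sigma(t,b)\Sigma(\lambda t,b)/b$ in place of $\Sigma(\lambda,b)$.
\end{thm}

The constant in~\cite[Theorem~2.6]{BMS} is $26.88$. The choice $t=1$ shows that our constants are optimal in the same sense as those of Theorem~\ref{thm:CF}.

\section{Preliminaries}

\subsection{Dedekind sums and continued fractions}
For coprime $a,b\ge2$ we use the reciprocity law and the trivial bound, see~\cite{RG}:
\begin{gather}
12\ss(a,b)=\frac ba+\frac{a^2+1}{ab}-3-12\ss(b,a),\label{eq:rec}\\
12|\ss(b,a)|\le12\ss(1,a)=a-3+\frac2a .\label{eq:triv}
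\end{gather}
They give the following identity, compare~\cite[Lemma~6]{Lou1}:
\begin{equation}\label{eq:exact}
12\ss(a,b)=\frac{(b-1)(b-a^2-1)}{ab}\qquad\text{if }b\equiv1\pmod a.
\end{equation}

The next two lemmas make no assumption on the order of $\lambda$.

\begin{lem}\label{lem:CF}
Let $\gcd(\lambda,b)=1$ and $\rho=\rho(\lambda,b)$. Then
\[
\Sigma(\lambda,b)\le\rho+\frac{b-1}{\rho}.
\]
If $\rho\ge\sqrt b$, then $\Sigma(\lambda,b)<2\sqrt b$.
\end{lem}

\begin{proof}
If $\lambda\equiv\pm1$, then $\Sigma(\lambda,b)=b$ and $\rho=1$. So we may assume that $1<\lambda\le b/2$, and write $\lambda/b=[0;a_1,\ldots,a_\ell]$ with $\ell\ge2$ and $a_1,a_\ell\ge2$. Let $K$ denote the continuant, the empty continuant being $1$. For $1\le i\le\ell$ put
\begin{align*}
h_i&=K(a_1,\ldots,a_{i-1}),&m_i&=K(a_{i+1},\ldots,a_\ell),\\
A_i&=a_1+\cdots+a_{i-1},&B_i&=a_{i+1}+\cdots+a_\ell,
\end{align*}
and let $h_0=m_{\ell+1}=0$ and $h_{\ell+1}=b$. The recurrence for continuants gives $A_i\le h_i$ and $B_i\le m_i$, as well as
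\begin{equation}\label{eq:cont}
b=a_ih_im_i+h_{i-1}m_i+h_im_{i+1}\ge a_ih_im_i+1.
\end{equation}

The $h_i$ are denominators of convergents to $\lambda/b$, and $\lambda h_i\equiv\pm m_i\pmod b$. By the best approximation property, if $h_i\le|h|<h_{i+1}$ and $m\equiv\lambda h\pmod b$, then $|m|\ge m_i$. Pairs with $|h|\ge b$ are not minimal, since $h_1m_1=\lambda<b$. This yields the classical formula $\rho=\min_i h_im_i$, see~\cite{BoNi}.

We have $A_i+B_i\le h_im_i$ for every $i$. Indeed, $A_1=B_\ell=0$, while $h_i,m_i\ge2$ for $1<i<\ell$. Choosing $i$ with $h_im_i=\rho$, we obtain from~\eqref{eq:cont}
\[
\Sigma(\lambda,b)=A_i+B_i+a_i\le\rho+(b-1)/\rho.
\]

Now let $\rho\ge\sqrt b$, and suppose that $S=\Sigma(\lambda,b)/2\ge\sqrt b$. By~\eqref{eq:cont}, every partial quotient is less than $b/\rho\le S$. Let $i$ be the least index with $A_i+a_i\ge S$. Then $A_i<S$, $a_i<S$, $B_i\le S$, and these three integers have sum $2S$. So they are all positive, and $1<i<\ell$.

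On the polygon given by $x+y+z=2S$ and $1\le x,y,z\le S$, the concave function $\log(xyz)$ is minimal at a vertex. Up to order, a vertex is $(1,S-1,S)$ or, if $S\le2$, $(1,1,2S-2)$. Hence $a_iA_iB_i\ge S(S-1)$. As $A_i+B_i>S$, we deduce from~\eqref{eq:cont} that
\[
b\ge a_iA_iB_i+B_i+A_i>S^2\ge b,
\]
which is impossible.
\end{proof}

We put $F(x)=x+b/x$, which is decreasing on $(0,\sqrt b\,]$. With $\rho=\rho(\lambda,b)$, we also put
\[
R(\lambda)=\min\{\rho,\sqrt b\},\qquad
U(\lambda)=\begin{cases}\rho+(b-1)/\rho,&\text{if }\rho<\sqrt b,\\ 2\sqrt b,&\text{if }\rho\ge\sqrt b.\end{cases}
\]
By Lemma~\ref{lem:CF} and these definitions, for $R=R(\lambda)$ we have
\begin{equation}\label{eq:F}
\Sigma(\lambda,b)<F(R)\qquad\text{and}\qquad F(R)-1/R\le U(\lambda)\le F(R).
\end{equation}

\begin{lem}\label{lem:twist}
Let $b\ge5$, $\gcd(\lambda t,b)=1$ and $\lambda\not\equiv\pm1\pmod b$. Then
\[
\Sigma(t,b)\Sigma(\lambda t,b)\le b\,U(\lambda),
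\]
and the inequality is strict if $\rho(\lambda,b)\ge\sqrt b$.
\end{lem}

\begin{proof}
If $t\equiv\pm1$ or $\lambda t\equiv\pm1$, the left side is $b\Sigma(\lambda,b)$ and Lemma~\ref{lem:CF} applies. Otherwise $R(t)$, $R(\lambda t)$ and $R=R(\lambda)$ are all at least $2$. The congruences $m\equiv th$ and $m'\equiv\lambda th'$ imply $hm'\equiv\lambda h'm$. Hence $\rho(\lambda,b)\le\rho(t,b)\rho(\lambda t,b)$, and so $R\le R(t)R(\lambda t)$.

Suppose that $R<4$. Both $\Sigma(t,b)$ and $\Sigma(\lambda t,b)$ are integers less than $F(2)$, so they are at most $(b+3)/2$. This suffices, because for $b\ge5$
\begin{align*}
U(\lambda)-\frac{(b+3)^2}{4b}&\ge b\left(\frac1R-\frac14\right)+R-\frac1R-\frac32-\frac9{4b}\\
&\ge R+\frac4R-\frac{11}4-\frac9{20}>0 .
\end{align*}

If $R\ge4$, choose real numbers $x\in[2,R(t)]$ and $y\in[2,R(\lambda t)]$ with $xy=R$. Since $x/y\in[4/R,R/4]$ and $R/b\le1/R$, we get
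\begin{align*}
\frac{\Sigma(t,b)\Sigma(\lambda t,b)}{b}&<\frac{F(x)F(y)}b=\frac bR+\frac Rb+\frac xy+\frac yx\\
&\le\frac bR+\frac R4+\frac5R<F(R)-\frac1R\le U(\lambda).\qedhere
\end{align*}
\end{proof}

\subsection{Values of cyclotomic polynomials}
We need an inequality of Hering~\cite[Theorem~3.6]{Her}, see also~\cite[Theorem~4.2]{PRS}. For integers $e,a\ge2$,
\begin{equation}\label{eq:Hering}
\begin{aligned}
\frac{a-1}a&<\frac{\Phi_e(a)}{a^{\varphi(e)}}<1&&\text{if $\omega(e)$ is even},\\
1&<\frac{\Phi_e(a)}{a^{\varphi(e)}}<\frac a{a-1}&&\text{if $\omega(e)$ is odd}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:Q}
Let $a\ge2$, $n=\varphi(e)\ge4$ and $b=\Phi_e(a)$, and put
\[
Q(e,a)=\left(1-\frac1b\right)\left(1-\frac{a^2+1}b\right)\frac{b^{1/n}}a .
\]
Then $Q(e,a)>1$ if $(e,a)\in\cE$, and $0<Q(e,a)<1$ otherwise.
\end{lem}

\begin{proof}
By~\eqref{eq:Hering} we have $b>a^n/2\ge a^2+2$, so $Q=Q(e,a)$ is positive. If $\omega(e)$ is even, then $b<a^n$ and $Q<1$. If $e$ is a power of $2$, then $b=a^n+1$ and $Q<(1-1/b)^{1-1/n}<1$.

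From now on $\omega(e)$ is odd and $e$ is not a power of $2$. Bernoulli's inequality gives
\[
Q^n>\left(1-\frac{a^2+2}{b}\right)^n\frac b{a^n}\ge\frac{b-n(a^2+2)}{a^n}.
\]
Thus $Q>1$ whenever
\begin{equation}\label{eq:crit}
b-a^n\ge n(a^2+2).
\end{equation}
Note that the right side of~\eqref{eq:crit} is at most $3na^2/2$.

\emph{Case 1: $e$ is prime.} Here $b-a^n=1+a+\cdots+a^{n-1}$. For $e\ge7$ this exceeds $(2^{n-2}-1)a^2\ge3na^2/2$, so~\eqref{eq:crit} holds. For $e=5$, it holds when $a\ge4$. The remaining values are $Q(5,2)=0.9575\ldots$ and $Q(5,3)=1.0057\ldots$.

\emph{Case 2: $e=9$.} Here $b=a^6+a^3+1$, and~\eqref{eq:crit} holds for $a\ge7$. For $a\le6$ we have
\[
6(a^2+2)>a^3+2+2a^{-3}+a^{-6}=(a^3+1)b/a^6,
\]
and therefore
\[
Q^{-6}>\left(1+\frac{6(a^2+2)}b\right)\frac{a^6}b>\left(1+\frac{a^3+1}{a^6}\right)\frac{a^6}b=1.
\]

\emph{Case 3: $e\ne9$ is composite.} Put $q=e/\rad(e)$ and $y=a^{-q}\le1/2$. Since $\omega(e)$ is odd,
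\begin{align*}
\frac b{a^n}=\prod_{j\mid\rad(e)}(1-y^j)^{-\mu(j)}
&\ge\frac{1-y^2}{1-y}\Bigl(1-y^3-\sum_{j\ge5}y^j\Bigr)\\
&\ge(1+y)\left(1-\frac32y^3\right)\ge1+\frac7{16}y.
\end{align*}
So $b-a^n\ge7a^{n-q}/16$, and~\eqref{eq:crit} follows if $7\cdot2^{n-q}\ge96n$. If $q=1$, then $\omega(e)\ge3$, so $n\ge8$ and this inequality is true. If $q>1$, then either $\omega(e)\ge3$ or $e\ge25$ is an odd prime power. In both situations $n\ge16$ and $q\le n/2$, and the inequality is again true.
\end{proof}

\subsection{Small solutions to linear congruences}
We refine~\cite[Lemma~3.3]{BMS} by separating the solutions which have a coordinate equal to $\pm1$.

\begin{lem}\label{lem:rho}
Let $d\ge3$, let $\lambda$ be a primitive $d$-th root of unity modulo $b$, and put $n=\varphi(d)$ and $\rho=\rho(\lambda,b)$. Then $\rho\ge2$ and one of the following holds:
\begin{itemize}
\item[(a)] $\lambda\equiv\pm\rho^{\pm1}\pmod b$, and $b\mid\Phi_e(\rho)$ for some $e$ with $\varphi(e)=n$;
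\item[(b)] $\rho\ge6$ and $b\le(5\rho/6)^n$.
\end{itemize}
In both cases
\begin{equation}\label{eq:rho}
b<\frac{\rho}{\rho-1}\,\rho^n\le2\rho^n\qquad\text{and}\qquad b^{1/n}<\eta(b)\rho .
\end{equation}
\end{lem}

\begin{proof}
Choose $m\equiv\lambda h\pmod b$ with $|hm|=\rho<b$. As $\lambda\pm1$ are units modulo $b$, we have $|h|\ne|m|$, and so $\rho\ge2$. Consider the integer
\[
A=h^n\Phi_d(m/h)=\prod_\zeta(m-\zeta h),
\]
where $\zeta$ runs over the complex roots of $\Phi_d$. It is positive, symmetric in $h$ and $m$, and congruent to $h^n\Phi_d(\lambda)\equiv0$ modulo $b$.

If $\min\{|h|,|m|\}=1$, then $\lambda\equiv\pm\rho^{\pm1}$ and $A=\Phi_d(\pm\rho)$. This gives (a), because $\Phi_d(-X)$ is also a cyclotomic polynomial of degree $n$. Otherwise one of $|h|,|m|$ is at least $2$ and the other at least $3$. Then $b^{1/n}\le A^{1/n}\le|h|+|m|\le5\rho/6$, which gives (b).

The first part of~\eqref{eq:rho} now follows from~\eqref{eq:Hering}. It implies that $n\log\rho>\log(b/2)$, and hence
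\[
\log\frac{b^{1/n}}\rho<\frac1n\log\frac\rho{\rho-1}<\frac{\log\rho\cdot\log(\rho/(\rho-1))}{\log(b/2)}.
\]
The last numerator equals $(\log2)^2=0.480\ldots$ for $\rho=2$ and $0.445\ldots$ for $\rho=3$. For $\rho\ge4$ it is at most $(\log\rho)/(\rho-1)<0.47$.
\end{proof}

\subsection{Small fractions in a subgroup}
The following estimate is a symmetric variant of known lower bounds for iterated sumsets, see~\cite{MaRu}.

\begin{lem}\label{lem:sumset}
Let $\cA=-\cA$ be a set of $2k+1$ elements, containing $0$, which generates a torsion-free abelian group of rank at least $2$. Then for every $r\ge1$ the $r$-fold sumset of $\cA$ has at least $kr(r+1)+1$ elements.
\end{lem}

\begin{proof}
The group is free of finite rank, so we can embed it in $\R^2$ in such a way that $\cA$ does not lie on a line. List in cyclic order the open rays $L_j$ from the origin which meet $\cA$. By symmetry, consecutive rays make an angle less than $\pi$. Let $L_j$ contain $\nu_j$ points of $\cA$, and let $v_j$ be the one farthest from the origin. The $\nu_jr(r+1)/2$ points
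\[
u+cv_j+c'v_{j+1},\qquad u\in\cA\cap L_j,\quad c,c'\in\Z_{\ge0},\quad c+c'\le r-1,
\]
are distinct and belong to the $r$-fold sumset. They lie in the sector between $L_j$ (included) and $L_{j+1}$ (excluded). These sectors are disjoint and do not contain $0$, and $\sum_j\nu_j=2k$.
\end{proof}

Let $p$ be a prime and let $\cG\subseteq\F_p^*$ be a subgroup of order $d\ge3$. Split $\cG\setminus\{\pm1\}$ into the classes $\cG\cap\{\pm\lambda^{\pm1}\}$, each of size at most $w$. Number them so that the corresponding values of $\rho(\lambda,p)$ are
\[
\rho_1\le\rho_2\le\cdots .
\]
An element of the first class has order $d_1\ge3$ dividing $d$, so $\varphi(d_1)\le\varphi(d)$. Thus~\eqref{eq:rho} gives
\begin{equation}\label{eq:rho1}
\rho_1\ge\max\left\{2,\ (p/2)^{1/\varphi(d)},\ p^{1/\varphi(d)}/\eta(p)\right\}.
\end{equation}

\begin{lem}\label{lem:dich}
For each index $k$, either $\rho_k\ge\rho_1^k$, or $k\ge2$ and both
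\begin{equation}\label{eq:rank2}
\rho_k\ge(p-1)^{\sqrt{k/(8d)}}\qquad\text{and}\qquad\rho_k\ge(p-1)^{1/\sqrt{\lcm(2,d)}}.
\end{equation}
\end{lem}

\begin{proof}
For a positive rational $x=m/h$ in lowest terms put $N(x)=mh$. Then $N(xy)\le N(x)N(y)$ and $N(x^j)=N(x)^{|j|}$. If $x\ne1$ and $x\equiv\pm1\pmod p$, then $p\le m+h\le mh+1$, that is,
\begin{equation}\label{eq:kernel}
N(x)\ge p-1.
\end{equation}

For $i\le k$ choose a positive rational $x_i$ with $N(x_i)=\rho_i$ which is congruent, up to sign, to an element of the $i$-th class. The set $\cA=\{1,x_1^{\pm1},\ldots,x_k^{\pm1}\}$ has $2k+1$ elements. Let $\Gamma\subseteq\Q_{>0}$ be the group it generates. Reduction modulo $p$ gives a homomorphism from $\Gamma$ to $\pm\cG/\{\pm1\}$, a group of order $D=\lcm(2,d)/2\le d$.

Suppose that $\Gamma$ is cyclic, generated by $z$. Then $z\not\equiv\pm1\pmod p$, so $N(z)\ge\rho_1$. We have $x_i=z^{j_i}$, where the $|j_i|$ are distinct positive integers. One of them is at least $k$, and hence $\rho_k\ge\rho_1^k$.

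Otherwise $\Gamma$ has rank at least $2$, and $k\ge2$. Let $r\ge1$ be minimal with $kr(r+1)\ge d$. Then $r^2\le2d/k$: this is clear for $r=1$, and for $r\ge2$ we have $r^2\le2r(r-1)<2d/k$. By Lemma~\ref{lem:sumset}, two distinct products of $r$ elements of $\cA$ have the same image in $\pm\cG/\{\pm1\}$. Applying~\eqref{eq:kernel} to their quotient, we obtain $\rho_k^{2r}\ge p-1$. This gives the first bound in~\eqref{eq:rank2}.

For the second, choose $i\le k$ such that $x_1$ and $x_i$ are multiplicatively independent. The pairs $(u,v)$ with $x_1^ux_i^v\equiv\pm1\pmod p$ form a lattice of index at most $D$ in $\Z^2$. By Minkowski's theorem it has a non-zero point with $|u|+|v|\le\sqrt{2D}$. Now~\eqref{eq:kernel} gives $\rho_k^{\sqrt{2D}}\ge p-1$.
\end{proof}

\section{Proofs of results on Dedekind sums}

Throughout this section $n=\varphi(d)$ and $P=b^{1/n}$, where $b=p$ in the last two subsections. We abbreviate $\rho(\lambda,b)$, $R(\lambda)$ and $U(\lambda)$ to $\rho$, $R$ and $U$. Since all prime factors of $b$ are $1$ modulo $d$, we have $b\ge5$. For the same reason,
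\begin{equation}\label{eq:small}
\text{if $n\ge4$, then $b=11$, or $(b,d)=(13,12)$, or $b\ge17$.}
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:CF} and~\ref{thm:corr}}
By~\eqref{eq:BH} and Lemmas~\ref{lem:CF} and~\ref{lem:twist}, both theorems reduce to bounds on $U$.

Let $n=2$. If $\rho\ge\sqrt b$, then $U=2\sqrt b$ and both lemmas give strict inequalities. If $\rho<\sqrt b$, then we are in case (a) of Lemma~\ref{lem:rho}. Thus $b$ divides $\Phi_e(\rho)<2\rho^2<2b$, and so $b=\Phi_e(\rho)$. As $b>\rho^2$, it equals $\rho^2+1$ or $\rho^2+\rho+1$. Accordingly $U=2\rho$ or $U=2\rho+1$, and in both cases $U<2\sqrt b$.

Now let $n\ge4$, so that $b\ge11$ and $P\le b^{1/4}$. Put $T=UP/b$. If $\theta\ge1$ and $P\le\theta\rho$, then $R\ge P/\theta$, and~\eqref{eq:F} gives
\begin{equation}\label{eq:theta}
T\le F(P/\theta)P/b\le\theta+b^{-1/2}.
\end{equation}
By~\eqref{eq:rho} we may take $\theta=\eta(b)$, which proves~\eqref{eq:CF3}. For~\eqref{eq:CF2}, which implies~\eqref{eq:CF1}, there are four cases.
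\begin{itemize}
\item If $\rho=2$ and $b\le31$, then $T\le(b+3)/(2b^{3/4})$. This function increases for $b\ge9$. So $T\le17/31^{3/4}$, and equality requires $b=31$.
\item If $\rho=2$ and $b\ge32$, then the bound $b<2^{n+1}$ forces the even number $n$ to be at least $6$. So $P<2^{7/6}$ and $T<\frac{35}{64}\cdot2^{7/6}<1.23$.
\item If $\rho\ge3$ and $b\le81$, then $U\le F(3)$ and $T\le(b+9)/(3b^{3/4})$. On $[11,81]$ this function is largest at an endpoint, so $T\le10/9$.
\item If $\rho\ge3$ and $b>81$, then by~\eqref{eq:rho} we may take $\theta=(3/2)^{1/4}$ in~\eqref{eq:theta}. So $T<1.23$.
\end{itemize}
Finally, $\rho=2$ means that $\lambda\equiv\pm2^{\pm1}$, and $2/31=[0;15,2]$ gives equality in~\eqref{eq:CF2}.\qed

\subsection{Proof of Theorem~\ref{thm:D}}
For $n=2$ the sums are known explicitly, see~\cite{Lou1,Lou2}, and we recall why. If $d=4$, then $\lambda^{-1}\equiv-\lambda$, so $\ss(\lambda,b)=0$. If $d=3$, the angles $\pi c/b$, $\pi\lambda c/b$ and $\pi\lambda^2c/b$ add up to a multiple of $\pi$. Hence the three pairwise products of their cotangents have sum $1$. We sum over $c$ and use the formula
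\[
\ss(\lambda,b)=\frac1{4b}\sum_{c=1}^{b-1}\cot\frac{\pi c}b\cot\frac{\pi\lambda c}b
\]
from~\cite{RG}, which gives $12\ss(\lambda,b)=1-1/b$. The case $d=6$ follows on replacing $\lambda$ by $-\lambda$. Thus $12|\ss(\lambda,b)|<1<b/P$ when $n=2$. No pair in $\cE$ has $\varphi(e)=2$, so this case is complete.

Let $n\ge4$. Suppose first that~\eqref{eq:special} holds for some $e$ and some $a\ge2$. Then $b\equiv1\pmod a$, and~\eqref{eq:exact} gives
\begin{equation}\label{eq:sQ}
12|\ss(\lambda,b)|=\frac{(b-1)(b-a^2-1)}{ab}=Q(e,a)\,\frac bP .
\end{equation}
The assertion then follows from Lemma~\ref{lem:Q}.

It remains to prove that $12|\ss(\lambda,b)|<b/P$ when no such $e$ and $a$ exist. In case (a) of Lemma~\ref{lem:rho}, $b$ is then a proper divisor of $\Phi_e(\rho)$. In case (b), we have $b\le(5/6)^4\rho^n<\rho^n/2$. Using~\eqref{eq:Hering}, in both cases we obtain
\begin{equation}\label{eq:half}
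b<\frac{\rho}{2(\rho-1)}\,\rho^n\le\rho^n.
\end{equation}
Every unit modulo $11$ is one of $\pm1$, $\pm2^{\pm1}$, $\pm3^{\pm1}$, and the elements of order $12$ modulo $13$ are $\pm2^{\pm1}$. So, by~\eqref{eq:small}, either $b\ge17$, or $b\ge11$ and $\rho\le3$.

\emph{Case 1: $\rho\le5$.} By Lemma~\ref{lem:rho} we have $|\ss(\lambda,b)|=|\ss(\rho,b)|$. The last observation shows that $\rho^2+2\le2b$. Hence~\eqref{eq:rec} and~\eqref{eq:triv} yield
\[
-\frac b\rho\le\frac{b-\rho^2-2}{\rho}<12\ss(\rho,b)\le\frac b\rho+\frac{26}{55}-3+\frac{12}5<\frac b\rho .
\]
This suffices, since $\rho>P$ by~\eqref{eq:half}.

\emph{Case 2: $\rho\ge6$.} By~\eqref{eq:BH} it is enough to show that $\Sigma(\lambda,b)<b/P$. Here $b\ge17$, so $\sqrt b\ge2P$. Put $x=\rho/P$, and note that $x^n>5/3$ by~\eqref{eq:half}. If $x\ge2$, then $R\ge2P$ and
\[
\Sigma(\lambda,b)<F(R)\le2b/R\le b/P.
\]
If $x<2$, then Lemma~\ref{lem:CF} gives
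\[
\Sigma(\lambda,b)<\frac b\rho\left(1+\frac{\rho^2}b\right)=\frac bP\cdot\frac{1+\rho^{2-n}x^n}{x}\le\frac bP\cdot\frac{1+6^{2-n}x^n}x .
\]
So we need $1+6^{2-n}x^n-x<0$ on the interval $[(5/3)^{1/n},2]$. This function is convex, so only the endpoints have to be checked. At $x=2$ its value is $36\cdot3^{-n}-1<0$. At $x=(5/3)^{1/n}$ we have
\[
6^{2-n}x^n=\frac53\cdot6^{2-n}<\frac1{2n}<\frac{\log(5/3)}n<x-1,
\]
and the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:D}}
By Theorem~\ref{thm:D} we may assume that~\eqref{eq:special} holds with $(e,a)\in\cE$, so that~\eqref{eq:sQ} applies. By~\eqref{eq:Hering} we have $b<a^{n+1}/(a-1)$. The computation at the end of the proof of Lemma~\ref{lem:rho}, with $a$ in place of $\rho$, then gives
\[
Q(e,a)<\frac Pa<\left(\frac a{a-1}\right)^{1/n}<\eta(b).
\]
This proves~\eqref{eq:D1}.

It also shows that $Q(e,a)\ge1.068$ is possible only if $a/(a-1)>1.068^n$. This means that $a=2$ and $n\le10$, or $a=3$ and $n\le6$, or $a=4$ and $n=4$. The values of $e$ with $\varphi(e)\le10$ which occur in $\cE$ are $5$, $7$, $9$, $11$ and $30$. Hence only six pairs remain, and their values, truncated to four decimals, are as follows:
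\[
\begin{array}{c|cccccc}
(e,a)&(5,3)&(30,2)&(5,4)&(7,3)&(7,2)&(11,2)\\ \hline
b&121&331&341&1093&127&2047\\
Q(e,a)&1.0057&1.0139&1.0177&1.0590&1.0683&1.0685
\end{array}
\]
Since $\ss(2,127)=1281/254$, we have $Q(7,2)=12c_0$. This proves~\eqref{eq:D2} and identifies the case of equality.\qed

\subsection{Proof of Theorem~\ref{thm:kth}}
The assumption on $k$ gives $k/n\le\sqrt{k/(8d)}$ and $k/n\le1/8$. It also forces $n>8$, and hence $p\ge23$. We discard the first $k-1$ classes, which contain at most $w(k-1)$ elements. By Lemma~\ref{lem:dich} and~\eqref{eq:rho1}, every remaining $\lambda$ satisfies
\[
\rho(\lambda,p)\ge\rho_k\ge(p/2)^{k/n}.
\]
The right side is less than $\sqrt p$, so~\eqref{eq:F} yields
\[
\Sigma(\lambda,p)<F\left((p/2)^{k/n}\right)\le\left(2^{1/8}+p^{-3/4}\right)p^{1-k/n}<1.2\,p^{1-k/n}.
\]
Together with~\eqref{eq:BH}, this is the assertion.\qed

\subsection{Proof of Theorem~\ref{thm:sum}}
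Lemma~\ref{lem:CF} implies that $\Sigma(\lambda,p)\le p/\rho(\lambda,p)+2\sqrt p$. Therefore
\[
\sum_{\lambda\in\cG\setminus\{\pm1\}}\Sigma(\lambda,p)\le wp\sum_k\frac1{\rho_k}+2d\sqrt p .
\]
As $P\le p^{1/4}$, the last term is $o(p/P)$. By~\eqref{eq:rho1}, the indices with $\rho_k\ge\rho_1^k$ contribute to $\sum_k1/\rho_k$ at most
\[
\frac1{\rho_1-1}\le\frac{1+o(1)}{\max\{2,P\}-1}.
\]
By Lemma~\ref{lem:dich}, all other indices satisfy $k\ge2$ and~\eqref{eq:rank2}. It suffices to show that their contribution $W$ is $o(1/P)$.

Suppose that $n\ge4\sqrt d$. Since $d=o((\log p)^2)$, the quantity $L=\log(p-1)/\sqrt{8d}$ tends to infinity. The first bound in~\eqref{eq:rank2} gives
\[
W\le\sum_{k\ge2}\exp(-L\sqrt k)\ll\exp(-L\sqrt2)\ll p^{-1/(2\sqrt d)}\le\frac{p^{-1/(4\sqrt d)}}{P},
\]
which is $o(1/P)$.

The inequality $n<4\sqrt d$ holds for only finitely many $d$. For these put $f=\lcm(2,d)$, so that $\varphi(f)=n\ge4$. The multiplicative function $\varphi(f)^2/f$ takes the values $1/2$, $4/3$ and $1$ at $f=2$, $3$ and $4$. It is at least $2$ at higher powers of $2$, and exceeds $2$ at all other prime powers. Hence it exceeds $1$ unless $f\in\{1,2,4,6\}$, and so $\sqrt f<n$. The second bound in~\eqref{eq:rank2} now gives $W\le d(p-1)^{-1/\sqrt f}=o(1/P)$.\qed

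\section{Comments}

The constants in~\eqref{eq:CF2} and~\eqref{eq:D2} are attained at primes, so they remain optimal for prime moduli. The families in Remark~\ref{rem:sharp} are unconditionally infinite because composite moduli are allowed. To obtain infinitely many prime examples there, or in Remark~\ref{rem:sharp2}, one needs infinitely many primes of the corresponding form $\Phi_d(a)$. This is expected but not known.

For composite $b$, it is not enough to assume that $\lambda$ has order $d$ modulo $b$. For $j\ge2$, the residue $\lambda=1+dj$ has order $d$ modulo $b=d^2j$. However, $\lambda/b=[0;d-1,1,j-1,d]$, and so $\Sigma(\lambda,b)>b/d^2$. The corresponding Dedekind sums are evaluated in~\cite{Lou2}.

Finally, we do not know whether the bound $O(p^{1-k/\varphi(d)})$ of Theorem~\ref{thm:kth} persists for all $k\le\varphi(d)/2$.

\end{document}
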